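\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage{hyperref}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\barM{\overline{\cM}}
\def\barH{\overline{\cH}}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Non-tautological Hurwitz cycles from two boundary pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lian's theorem that certain loci of stable curves covering a curve of positive genus are non-tautological. The proof consists of two boundary pullbacks, and needs neither excess intersection computations on Hurwitz spaces nor the theorem of Faber-Pandharipande on covers of $\bP^1$. It also removes the hypothesis on Fourier coefficients when the target has genus at least 2, and yields Lian's conjecture on unpointed Hurwitz cycles.
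\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tautological classes}

The \textit{tautological ring} $RH^{*}(\barM_{g,n})\subset H^{*}(\barM_{g,n})$ is spanned by the pushforwards of monomials in $\psi$ and $\kappa$ classes under gluing maps. It contains the classes of many geometrically defined loci, among them the loci of covers of $\bP^1$ with fixed ramification \cite{fp}. Covers of curves of positive genus behave differently, and they are the main source of explicit non-tautological algebraic classes.

\subsection{Non-tautological Hurwitz cycles}

The first examples came from double covers. The following result is due to Graber-Pandharipande for $(g,m)=(2,10)$, and to van Zelm in general.

\begin{thm}[\cite{gp,vanzelm}]
For $g\ge2$ and $g+m\ge12$, the closure in $\barM_{g,2m}$ of the locus of bielliptic curves carrying $m$ conjugate pairs has non-tautological class.
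\end{thm}

Lian extended this to all degrees and all positive target genera. Consider simply branched covers $f:X\to Y$ of degree $d\ge2$, where $X$ has genus $g$ and $Y$ has genus $h\ge1$. Such a cover has $2r$ branch points, where throughout the paper
\begin{equation*}
r=g-1-d(h-1).
\end{equation*}
Mark on $X$ two points in each of $m_2$ unramified fibers, all points in each of $m_d$ further unramified fibers, and $n\le 2r$ ramification points. The space of admissible covers with these markings pushes forward to a class
\begin{equation*}
\barH_{g/h,d,(m_2)^2(m_d)^d,n}\in H^{*}(\barM_{g,2m_2+dm_d+n}).
\end{equation*}
Write $\Delta=q\prod_{\ell\ge1}(1-q^\ell)^{24}$ for the discriminant form, and $\Delta^2=\sum_{d\ge2}a_dq^d$.

\begin{thm}[{\cite[Theorem 1.3]{lian}}]\label{lian_thm}
If $a_d\neq0$, then $\barH_{g/h,d,(m_2)^2(m_d)^d,n}$ is non-tautological under any one of the following conditions.
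\begin{itemize}
\item $h=1$, $g\ge2$, and $g+m_2\ge12$.
\item $h>1$, $d=2$, $g\ge2h$, $g+m_2\ge2h+10$, and $m_2\ge1$.
\item $h>1$, $d>2$, $g\ge d(h-1)+2$, $g+m_2+m_d\ge(2d-3)(h-1)+12$, and $m_d\ge(d-3)(h-1)+1$.
\end{itemize}
\end{thm}

Lian also conjectured that, for any $h\ge1$ and $d\ge2$, the class with no marked points is non-tautological once $g$ is large \cite[Conjecture 1]{lian}.

Parts of Theorem \ref{lian_thm} have since been approached in other ways. Arena, Canning, Clader, Haburcak, Li, Mok, and Tamborini \cite{arena} used holomorphic forms to show that many loci of double covers of curves of genus 1 or 2 are non-tautological even on $\cM_{g,2m}$; see also \cite{ft}. Garc\'ia, Greer, and Iribar L\'opez \cite{ggi} proved by Kudla-Millson theory that the $d$-elliptic classes on $\cM_g$ are the coefficients of a cusp form, and showed that the class on $\cM_{12}$ is non-zero exactly when $a_d\neq0$. We know of no proof of the whole of Theorem \ref{lian_thm} besides the original one.

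\subsection{New results}

Our purpose is to give a simpler proof of Theorem \ref{lian_thm}. The argument produces the following stronger statement.

\begin{thm}\label{main_thm}
Put $m=m_2+m_d$, and assume that $r\ge1$ and $r+m\ge11$. Then $\barH_{g/h,d,(m_2)^2(m_d)^d,n}$ is non-tautological under either of the following conditions.
\begin{itemize}
\item $h=1$ and $a_d\neq0$.
\item $h>1$, and either $m\ge1$ or $h\le11$.
\end{itemize}
\end{thm}

This contains Theorem \ref{lian_thm}. In the first two cases of that theorem, the bounds on $g$ say that $r\ge1$ and $r+m_2\ge11$. In the third, they say that $r\ge1$ and $r+m\ge(d-3)(h-1)+11$. In the last two cases we also have $m\ge1$.

Replacing $\Delta$ by cusp forms of higher weight, we obtain Lian's conjecture as well.

\begin{thm}\label{conj_thm}
Let $h\ge1$ and $d\ge2$. Put $\nu=\lfloor d^2/4\rfloor$ if $h=1$, and $\nu=\lfloor h/12\rfloor+1$ if $h>1$. Then the class in $H^{*}(\barM_g)$ of admissible degree $d$ covers of genus $h$ curves is non-tautological for all $g\ge d(h-1)+12\nu$.
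\end{thm}

\subsection{Summary of proof}

After forgetting points (\S\ref{reductions}), we may assume that the only markings are $m$ pairs. There are then two steps.

\begin{itemize}
\item \underline{Step 1 ($h=1$, $g+m=12$):} In \S\ref{elliptic_section}, we pull back to $\barM_{1,11}\times\barM_{1,11}$ and integrate against $\omega\otimes\overline{\omega}$, where $\omega$ is the holomorphic 11-form attached to $\Delta$. The integral sees only very general pointed elliptic curves. Their marked points satisfy no linear equivalence, and this leaves a single type of cover, built from two isogenies. The integral is a non-zero constant times $a_d$, whereas it vanishes on tautological classes and on cycles in the boundary.

\item \underline{Step 2 (all other cases):} In \S\ref{tail_section}, we pull back to one separating boundary divisor and integrate out a tail which carries all of the surplus genus. By Step 1, we may work modulo the boundary, so the remaining curve can be assumed smooth. A dimension count shows that it is $d$-elliptic if $h=1$ (for a suitable integrand) and bielliptic if $h>1$, and the coefficient is positive.
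\end{itemize}

Much of Step 1 comes from earlier work. The gluing map is that of \cite{gp,vanzelm}. The covers built from isogenies, and their evaluation by Hecke operators, are Lian's \cite[Lemmas 5.3 and 5.4]{lian}. The use of holomorphic forms of arbitrary weight to discard boundary terms is from \cite{arena}. For $h=1$, Step 2 is modeled on the removal of one elliptic tail at a time in \cite{vanzelm,lian}. We reprove all that we take from \cite{vanzelm,lian,arena}.

The simplification lies in the linear equivalence argument of Step 1, and in carrying out Step 2 all at once and modulo the boundary. The proof in \cite{lian} has three inductions, on $m_2$, $g$, and $h$, each with its own boundary stratum. It relies on an excess intersection formula for admissible covers, obtained through Galois closures from \cite{svz,lian_htaut}, on the theorem of \cite{fp}, and on the determination of the even and odd cohomology of $\barM_{1,11}$. None of these is used here.

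\subsection{Conventions}

The ground field is $\bC$, moduli spaces are stacks, and genus means arithmetic genus. Cycles have rational coefficients and are identified with their cohomology classes. A \textit{boundary cycle} on $\barM_{g,n}$ is an algebraic cycle supported on $\barM_{g,n}\setminus\cM_{g,n}$. Statements of \cite{lian} are numbered as in the arXiv version.

\section{Preliminaries}

\subsection{Pullbacks by gluing maps}

We use two consequences of the formula for intersecting boundary strata of $\barM_{g,n}$.

\begin{prop}[{\cite[Proposition 1 and Appendix A]{gp}}]\label{gluing}
Let $\xi:\barM_\Gamma=\prod_v\barM_{g_v,n_v}\to\barM_{g,n}$ be the gluing map of a stable graph $\Gamma$.
\begin{enumerate}[(a)]
\item If $\beta$ is tautological, then $\xi^{*}\beta\in\bigotimes_vRH^{*}(\barM_{g_v,n_v})$.
\item If $\beta$ is pushed forward by the gluing map of a graph with one edge, then $\xi^{*}\beta$ is a sum of classes pushed forward from boundary divisors of $\barM_\Gamma$ and of classes divisible by $\psi+\psi'$, where $\psi,\psi'$ are the cotangent classes at the two ends of an edge of $\Gamma$.
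\end{enumerate}
\end{prop}

Every boundary cycle is a sum of classes as in (b).

\subsection{Holomorphic forms on $\barM_{1,k}$}\label{forms}

By an \textit{eigenform} we mean a cuspidal Hecke eigenform $F=\sum_{\ell\ge1}c_\ell q^\ell$ for $\SL_2(\bZ)$ with $c_1=1$, where $q=e^{2\pi iz}$. The eigenforms of weight $k+1$ are a basis of the cusp forms of that weight. They have real coefficients and satisfy
\begin{equation}\label{hecke_def}
(T_\ell F)(z):=\ell^{k}\sum_{\substack{uw=\ell\\ 0\le v<w}}w^{-k-1}F\left(\frac{uz+v}{w}\right)=c_\ell F(z),
\end{equation}
see \cite[Chapter VII, \S5]{serre}. The eigenform of weight 12 is $\Delta$.

Write a point of $\cM_{1,k}$ as $(\bC/\langle1,z\rangle,0,\zeta_2,\ldots,\zeta_k)$. Then
\begin{equation*}
\omega=F(z)\,dz\wedge d\zeta_2\wedge\cdots\wedge d\zeta_k
\end{equation*}
is a well-defined holomorphic $k$-form on $\cM_{1,k}$. It is square-integrable because $F$ is cuspidal, so it extends holomorphically to $\barM_{1,k}$; see also \cite[\S2.3]{handbook}. Since $k=\dim\barM_{1,k}$, we have $\int\omega\wedge\overline{\omega}\neq0$, and the pullback of $\omega$ by any non-dominant map is zero.

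\subsection{Hurwitz spaces and admissible covers}\label{admissible}

An \textit{admissible cover} is a finite map $f:X\to Y$ of connected nodal curves for which the nodes of $X$ are the pre-images of the nodes of $Y$, and the two branches at each node of $X$ map to the two branches below with a common ramification index. Away from the nodes, our covers are simply branched.

For $r\ge1$, let $\barH_{g/h,d,m}$ be the stack of admissible degree $d$ covers of a genus $h$ curve $Y$ by a genus $g$ curve $X$, together with $m$ distinct smooth non-branch points of $Y$ and an ordered pair of distinct points over each. The $2r$ branch points are unordered, and $Y$ must be stable with respect to all $2r+m$ points. Stabilizing $X$ with its $m$ pairs gives a map $\phi:\barH_{g/h,d,m}\to\barM_{g,2m}$, and we set
\begin{equation*}
Z_{g/h,d,m}=\phi_{*}[\barH_{g/h,d,m}].
\end{equation*}
In \cite{lian}, the branch points and all points of the $2r+m$ special fibers are ordered. That space is a finite \'etale cover of ours of constant degree, so the classes differ by a positive factor.

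We need the following standard facts, for which see \cite[\S4]{hm}, and \cite[\S3]{mochizuki} and \cite[\S4]{acv} for targets of any genus.
\begin{enumerate}
\item[(A1)] The stack $\barH_{g/h,d,m}$ is proper of pure dimension $3h-3+2r+m$, and covers of smooth curves are dense. A given target, with its $2r+m$ points, has finitely many covers.
\item[(A2)] Suppose that at most one node of $X$ over each node of $Y$ is ramified. Then the stack is smooth at $[f]$. Local coordinates are obtained from those on the deformation space of the pointed target by replacing the smoothing parameter $t$ of each node by that of the ramified node above it, if there is one. The unramified nodes above it have smoothing parameter $t$, up to units.
\end{enumerate}

We also recall that a smooth curve has only countably many non-constant maps to smooth curves of positive genus, up to isomorphism of the target. This is the theorem of de Franchis for targets of genus at least 2, and holds in genus 1 because a Jacobian has countably many elliptic quotients.

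\begin{lem}\label{loops}
Let $f:X\to Y$ be an admissible cover and $\gamma$ a simple loop in the dual graph of $Y$. Every edge of the dual graph of $X$ lying over $\gamma$ belongs to a loop lying over $\gamma$. In particular, nodes over a non-separating node are non-separating.
\end{lem}

\begin{proof}
Orient $\gamma$, and add up the edges over it, weighted by their ramification indices. At a component of $X$ over a vertex of $\gamma$, the incoming and outgoing weights both sum to the degree of that component. The sum is thus a 1-cycle, and each edge in the support of a 1-cycle lies on a loop in that support.
\end{proof}

\section{Reductions}\label{reductions}

The next lemma replaces \cite[Lemmas 4.1--4.3]{lian}, where a marked pair is removed by a boundary pullback.

\begin{lem}\label{forget}
If $\barH_{g/h,d,(m_2)^2(m_d)^d,n}$ is tautological, then so is $Z_{g/h,d,m}$ for every $m\le m_2+m_d$.
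\end{lem}

\begin{proof}
Forgetting the $n$ ramification points and all but two points of each $d$-tuple pushes the given class forward to a positive multiple of $Z_{g/h,d,m_2+m_d}$. To remove a pair, consider the forgetful maps
\begin{equation*}
\barM_{g,2m+2}\xrightarrow{\pi_2}\barM_{g,2m+1}\xrightarrow{\pi_1}\barM_{g,2m}.
\end{equation*}
The first point of the last pair moves freely on $X$, and leaves $d-1$ choices for the second. Thus $\pi_{2*}Z_{g/h,d,m+1}=(d-1)\pi_1^{*}Z_{g/h,d,m}$, and so
\begin{equation*}
\pi_{1*}(\psi_{2m+1}\cdot\pi_{2*}Z_{g/h,d,m+1})=(d-1)(2g-2+2m)Z_{g/h,d,m}.
\end{equation*}
Forgetful pushforwards and multiplication by $\psi$ preserve tautological classes.
\end{proof}

\section{$d$-elliptic loci}\label{elliptic_section}

In this section $h=1$, so $r=g-1$. For $F=\Delta$, the following is essentially \cite[Corollary 5.6]{lian}, and for $d=2$ it is contained in \cite[Theorem B]{arena}.

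\begin{prop}\label{elliptic}
Let $g\ge2$, and suppose that there is an eigenform $F$ of weight $g+m$ for which the coefficient of $q^d$ in $F^2$ is non-zero. Then $Z_{g/1,d,m}$ is not the sum of a tautological class and a boundary cycle.
\end{prop}

Put $k=r+m$. Then $Z_{g/1,d,m}$ has codimension $k$, and $F$ defines a $k$-form $\omega$ on $\barM_{1,k}$. Let
\begin{equation*}
\xi:\barM_{1,k}\times\barM_{1,k}\to\barM_{g,2m}
\end{equation*}
be the map which takes $(X_1,p_1,\ldots,p_k)$ and $(X_2,p'_1,\ldots,p'_k)$, glues $p_i$ to $p'_i$ for $i\le r$, and keeps $(p_i,p'_i)$ as a marked pair for $i>r$. For $\beta\in H^{2k}(\barM_{g,2m})$, define
\begin{equation*}
P(\beta)=\int_{\barM_{1,k}\times\barM_{1,k}}\xi^{*}\beta\cdot(\omega\otimes\overline{\omega}).
\end{equation*}

\begin{lem}[{cf. \cite[proof of Theorem B]{arena}}]\label{P_vanishes}
The functional $P$ vanishes on tautological classes and on boundary cycles.
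\end{lem}

\begin{proof}
The product of $\omega$ or $\overline{\omega}$ with an algebraic class of codimension $p>0$ is zero, because it has Hodge type $(k+p,p)$ or $(p,k+p)$. Moreover, both forms vanish on the boundary divisors of $\barM_{1,k}$. Now apply Proposition \ref{gluing}.
\end{proof}

It remains to compute $P(Z_{g/1,d,m})$. Let $\cF$ be the fiber product of $\xi$ and $\phi$. Some of its points arise as follows. Take $(E,y_1,\ldots,y_k)\in\cM_{1,k}$ and non-constant maps of smooth pointed genus 1 curves
\begin{equation}\label{isogenies}
(X_1,p_1,\ldots,p_k)\xrightarrow{f_1}(E,y_1,\ldots,y_k)\xleftarrow{f_2}(X_2,p'_1,\ldots,p'_k)
\end{equation}
whose degrees $d_1,d_2$ add up to $d$. For each $i\le r$, attach a line $R_i$ to $E$ at $y_i$. Over $R_i$, place a rational double cover joining $p_i$ to $p'_i$, and a copy of $R_i$ at each of the other $d-2$ points over $y_i$. We call the resulting points of $\cF$ \textit{standard}.

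Call a point of $\cM_{1,k}$ \textit{independent} if no non-zero divisor supported on its marked points is principal. This holds away from countably many proper closed subsets.

\begin{lem}\label{standard}
A point of $\cF$ lying over two independent points of $\cM_{1,k}$ is standard.
\end{lem}

\begin{proof}
Let $f:X\to Y$ be the cover. The curve $X$ is obtained from $X_1\sqcup X_2$ by joining $p_i$ to $p'_i$ with a possibly empty chain of rational curves, for $i\le r$, and then attaching rational trees.

Suppose that the dual graph of $Y$ has a loop. All components of $Y$ are then rational. Every loop in the dual graph of $X$ passes through $X_1$, so by Lemma \ref{loops}, $X_1$ covers a component on the loop of $Y$. Consider the two points where the loop enters and leaves the normalization of that component. Their fibers in $X_1$ are distinct linearly equivalent divisors. By Lemma \ref{loops} again, they are supported on non-separating nodes, hence on $p_1,\ldots,p_r$. This contradicts independence.

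So $Y$ is a smooth genus 1 curve $E$ with rational trees attached. The composition of $f$ with the contraction $Y\to E$ is constant on rational components. Its restrictions $f_1,f_2$ to $X_1,X_2$ therefore have total degree $d$, and $y_i:=f_1(p_i)=f_2(p'_i)$ for all $i\le k$. One of them is non-constant, and thus identifies only points differing by torsion. By independence the $y_i$ are distinct, so the other is non-constant too. This gives a diagram \eqref{isogenies}.

For $i\le r$, the point $y_i$ is a node of $Y$. Let $R_i$ be the tree attached there. The chain from $p_i$ to $p'_i$ lies in a connected component $G_i$ of $f^{-1}(R_i)$, of degree $\delta_i\ge2$. As $f_1,f_2$ are \'etale, $G_i$ is unramified over $y_i$, so it accounts for $2g(G_i)-2+2\delta_i\ge2$ branch points of $f$. There are only $2r$ of these in all. Hence each $G_i$ has genus 0 and degree 2, and $f$ has no other branch points. The $m$ marked points of $Y$ contract to the distinct points $y_{r+1},\ldots,y_k$. Stability now forces each $R_i$ to be irreducible and rules out any further trees, so the point is standard.
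\end{proof}

Let $\cI_\ell$ be the stack of degree $\ell$ maps between smooth $k$-pointed genus 1 curves, respecting the markings. Let $s,t:\cI_\ell\to\cM_{1,k}$ record the source and the target. The map $t$ is finite \'etale.

\begin{lem}[{cf. \cite[Lemma 5.4]{lian}}]\label{hecke}
We have $t_{*}s^{*}\omega=c_\ell\,\omega$ as forms on $\cM_{1,k}$.
\end{lem}

\begin{proof}
A point over $(\bC/\langle1,z\rangle,0,\zeta_2,\ldots,\zeta_k)$ consists of a sublattice $\langle w,uz+v\rangle$, with $uw=\ell$ and $0\le v<w$, and one of the $\ell^{k-1}$ choices of lifts $\zeta_i+\lambda_i$, where $\lambda_i\in\langle1,z\rangle$. Its source has coordinates $(uz+v)/w$ and $(\zeta_i+\lambda_i)/w$. Since $d\lambda_i$ is a multiple of $dz$, on this sheet we have
\begin{equation*}
s^{*}\omega=\ell w^{-k-1}F\left(\frac{uz+v}{w}\right)dz\wedge d\zeta_2\wedge\cdots\wedge d\zeta_k.
\end{equation*}
Sum over the sheets and apply \eqref{hecke_def}.
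\end{proof}

\begin{proof}[Proof of Proposition \ref{elliptic}]
At a standard point, (A2) shows that $\barH_{g/1,d,m}$ is smooth, with the smoothing parameters $t_1,\ldots,t_r$ of the nodes of $Y$ among its coordinates. The $i$-th node of the stabilized source comes from contracting a bridge whose two nodes both have parameter $t_i$. Its own parameter is therefore a unit times $t_i^2$, and $\cF$ is cut out locally by $t_1^2=\cdots=t_r^2=0$. Hence the standard points form an open substack $U\subset\cF$ of the expected dimension $k$, with multiplicity $2^r$.

Passing to the diagram \eqref{isogenies} defines a map
\begin{equation*}
U_{\mathrm{red}}\to\coprod_{d_1+d_2=d}\cI_{d_1}\times_{\cM_{1,k}}\cI_{d_2},
\end{equation*}
where the fiber products are taken along $t$. It is bijective on points and has degree $2^{-r}$, since each double cover of an $R_i$ has exactly one non-trivial automorphism fixing both ends, which exchanges the branch points. The factors $2^r$ and $2^{-r}$ cancel.

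The class $\xi^{*}Z_{g/1,d,m}$ is the pushforward of a $k$-cycle on $\cF$, namely the closure of $[U]$ plus a cycle supported on $\cF\setminus U$. An irreducible subvariety of $\cF$ dominating both copies of $\barM_{1,k}$ contains a point as in Lemma \ref{standard}, and so meets $U$. It follows that $\omega\otimes\overline{\omega}$ vanishes on every subvariety of $\cF\setminus U$. Writing $s_1,s_2$ for the two source maps, and using Lemma \ref{hecke} to sum over the sheets of each fiber product, we get
\begin{equation*}
P(Z_{g/1,d,m})=\sum_{d_1+d_2=d}\int_{\cI_{d_1}\times_{\cM_{1,k}}\cI_{d_2}}s_1^{*}\omega\wedge s_2^{*}\overline{\omega}=\left(\sum_{d_1+d_2=d}c_{d_1}c_{d_2}\right)\int_{\cM_{1,k}}\omega\wedge\overline{\omega}.
\end{equation*}
The sum in parentheses is the coefficient of $q^d$ in $F^2$. Thus $P(Z_{g/1,d,m})\neq0$, and Lemma \ref{P_vanishes} finishes the proof.
\end{proof}

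\section{Higher genus sources and targets}\label{tail_section}

The following statement reduces every remaining case to Proposition \ref{elliptic}.

\begin{prop}\label{tail}
Let $h\ge1$, $d\ge2$, and $2\le g_0\le r+1$, and assume that $m\ge1$ or $g_0>h$. Put $d_0=d$ if $h=1$, and $d_0=2$ if $h>1$. If $Z_{g/h,d,m}$ is tautological, then $Z_{g_0/1,d_0,m}$ is the sum of a tautological class and a boundary cycle.
\end{prop}

\subsection{Pullback to a separating divisor}

Put $j=g-g_0$, so that $j\ge d(h-1)$. If $j=0$, then $h=1$ and there is nothing to prove, so assume $j\ge1$. Consider the gluing map
\begin{equation*}
\chi:\barM_{g_0,2m+1}\times\barM_{j,1}\to\barM_{g,2m}.
\end{equation*}
Let $\rho$ be the map from its source to $\barM_{g_0,2m}$ which takes the first curve and forgets the node, and let $\sigma$ be the projection to $\barM_{j,1}$. Set
\begin{equation*}
N=2g_0-2+m,\qquad e=3h-2+2r-2g_0,
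\end{equation*}
so that $Z_{g_0/1,d_0,m}$ has dimension $N$ and $\chi^{*}Z_{g/h,d,m}$ has dimension $N+e$. For an algebraic class $\alpha$ of codimension $e$ on $\barM_{j,1}$, define the $N$-dimensional class
\begin{equation*}
Z_\alpha=\rho_{*}(\sigma^{*}\alpha\cdot\chi^{*}Z_{g/h,d,m}).
\end{equation*}
If $Z_{g/h,d,m}$ is tautological, then so is $Z_\alpha$, by Proposition \ref{gluing}(a). It therefore suffices to find $\alpha$ for which
\begin{equation}\label{goal}
Z_\alpha=c\,Z_{g_0/1,d_0,m}+(\text{boundary cycle}),\qquad c>0.
\end{equation}

The map $\chi$ is finite and unramified of codimension 1, and covers of smooth curves are dense. Hence the fiber product of $\chi$ and $\phi$ has pure dimension $N+e$, and $\chi^{*}Z_{g/h,d,m}$ is the pushforward of $\sum_D\mu_D[D]$, where $D$ runs over its irreducible components and $\mu_D>0$. We write $\rho,\sigma$ also for the induced maps on $D$. Call $D$ \textit{relevant} if
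\begin{equation*}
\rho(D)\cap\cM_{g_0,2m}\neq\emptyset,\qquad\dim\rho(D)\ge N,\qquad\dim\sigma(D)\ge e.
\end{equation*}
Any other component contributes a boundary cycle or zero to $Z_\alpha$.

Let $f:X\to Y$ be a general point of a relevant component. Its image under $\rho$ is a smooth component $X_0\subset X$ of genus $g_0$, with $2m$ distinct marked points. The rest of $X$ consists of disjoint connected subcurves, each meeting $X_0$ once. One of these, attached at a point $x$, has genus $j$ and stabilizes to the image $(C,x)$ of $f$ under $\sigma$. The others have genus 0.

By (A1), $Y$ has exactly one node $y$, and by Lemma \ref{loops} it is separating. Write $Y=Y_0\cup Y_1$, where $Y_0=f(X_0)$. Let $h_0$ be the genus of $Y_0$, and let $\delta$ be the degree of the restriction $f_0:X_0\to Y_0$.

\begin{lem}\label{relevant}
For $D$ relevant, we have $h_0=1$ and $\dim\rho(D)=N$. The map $f_0$ is simply branched, and its branch points and the images of the $m$ pairs are $N$ distinct points. If $h>1$, then $\delta=2$.
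\end{lem}

\begin{proof}
Observe first that if $Y_1$ has positive genus, then $f_0$ is totally ramified at $x$. Indeed, at each point of $f_0^{-1}(y)$ there is attached a component covering $Y_1$. It has positive genus, so the point must be $x$.

Suppose that $h_0=0$. Then the observation applies, and by Riemann-Hurwitz $X_0$ accounts for $2g_0-1+\delta\ge2g_0+1$ of the $2r$ branch points of $f$. The rest of $X$ is unramified over these. So $(C,x)$ is determined, up to finitely many choices, by $(Y_1,y)\in\cM_{h,1}$ and the remaining branch points. This gives
\begin{equation*}
\dim\sigma(D)\le(3h-2)+(2r-2g_0-1)=e-1,
\end{equation*}
contrary to relevance.

Thus $h_0\ge1$. The composition of $f$ with the contraction $Y\to Y_0$ is constant on rational components, so $f_0$ identifies the two points of each marked pair on $X_0$. If $\delta=1$, we would have $m=0$ and $g_0=h_0\le h$, which is excluded. So $\delta\ge2$. The pointed curve $X_0$ is determined, up to finitely many choices, by $Y_0$ together with the branch points of $f_0$ and the images of the pairs. Hence
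\begin{equation*}
N\le\dim\rho(D)\le(3h_0-3)+\bigl(2g_0-2-\delta(2h_0-2)\bigr)+m=N-(2\delta-3)(h_0-1).
\end{equation*}
It follows that $h_0=1$ and that equality holds. Equality requires $N$ distinct points on $Y_0$, so $f_0$ is simply branched. Finally, if $h>1$, then $Y_1$ has positive genus, and the observation gives $\delta=2$.
\end{proof}

In particular, a relevant $D$ contributes $\mu_Dc_D[\rho(D)]$ to $Z_\alpha$, where $c_D$ is the degree of $\sigma^{*}\alpha$ on a general fiber of $D\to\rho(D)$.

\subsection{The case $h>1$}

\begin{proof}[Proof of Proposition \ref{tail} for $h>1$]
Let $\alpha$ be the $e$-th power of an ample class, so that all $c_D\ge0$. The stack $\barH_{g_0/1,2,m}$ is irreducible: a general point is given by an elliptic curve, a line bundle $L$ of degree $g_0-1$, a divisor in $|2L|$, and $m$ points on the resulting double cover. By Lemma \ref{relevant}, its image equals $\rho(D)$ for every relevant $D$. To prove \eqref{goal}, we thus need only one relevant $D$ with $c_D>0$.

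Take a general double cover $X_0\to Y_0$ in $\barH_{g_0/1,2,m}$. Take also a connected, simply branched, degree $d$ cover $C_1\to Y_1$ of a smooth genus $h-1$ curve, with $b=2(r+2-g_0)\ge2$ branch points. Such covers exist: as monodromy, send one handle generator to a $d$-cycle, the other handle generators to the identity, and the loops around the branch points to a single transposition. Glue the two covers at a ramification point of each, and attach a copy of $Y_0$ at each of the other $d-2$ points of $C_1$ over the node. The result is an admissible cover with $(2g_0-3)+(b-1)=2r$ branch points.

The two covers vary independently, with $N$ and $3h-6+b=e$ moduli, so they sweep out at least one component $D$. Each of $X_0$ and $C_1$ has only countably many maps onto curves of positive genus, so the pointed curve $X_0$ and the curve $C_1$ themselves vary with $N$ and $e$ moduli. As $C_1$ is a component of $C$, a general fiber of $D\to\rho(D)$ has $e$-dimensional image under $\sigma$. Thus $D$ is relevant and $c_D>0$.
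\end{proof}

\subsection{The case $h=1$}

Now $e=2j-1$. Let $W\subset\barM_{j,1}$ be the closure of the locus of smooth $(C,x)$ admitting a double cover of $\bP^1$ ramified at $x$. This cover is given by $|2x|$, and $\dim W=e$.

Fix an elliptic curve $T$. Given $z_1,\ldots,z_{j-1}\in T$, form a chain of $j$ copies of $T$ by gluing $z_i$ on the $i$-th copy to the origin of the next, and mark the origin of the first copy. When $z_i=0$, take the stable limit, which has an additional rational component with three special points. This defines a finite map $T^{j-1}\to\barM_{j,1}$, whose image $B$ has codimension $e$.

\begin{lem}\label{chain}
The intersection number $[W]\cdot[B]$ is positive.
\end{lem}

\begin{proof}
It is enough to show that $W\cap B$ is finite and non-empty. A curve in $W$ is the stabilized source of an admissible double cover of a genus 0 curve. It therefore has an involution which fixes the marked point, has a quotient of genus 0, and is not the identity on any component.

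For a curve in $B$, such an involution preserves each copy of $T$, as otherwise the quotient would have positive genus. The dual graph is a tree whose leaves are copies of $T$, so every component and every node is preserved. A rational component would then have three fixed points, which is impossible. So no $z_i$ is zero, the involution is $-1$ on each copy of $T$, and $2z_i=0$ for all $i$. Conversely, if all $z_i$ have order 2, the chain is an admissible double cover of a chain of lines, and lies in $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tail} for $h=1$]
Take $\alpha=[B]$, and let $D$ be relevant. By Lemma \ref{relevant}, $Y_0$ has genus 1, so $Y_1$ is rational.

Suppose that $\delta<d$. Then a second component of $X$ covers $Y_0$, and having positive genus, it is a component of $C$. So $C$ has a non-constant map to $Y_0$. Consider an irreducible component of a very general fiber of $D\to\rho(D)$. Along it $X_0$ is constant, and hence so is $Y_0$. Moreover, $Y_0$ is not isogenous to $T$, because the pointed covers of any one elliptic curve have only $N-1$ moduli. By properness of the space of stable maps, every curve $C$ in this component of the fiber has a non-constant map to $Y_0$. No curve in $B$ has one, so $c_D=0$.

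Suppose instead that $\delta=d$. Each component over $Y_1$ then meets the rest of $X$ in a single point of $X_0$, and its degree is the ramification index of $f_0$ there. Since $f_0$ is simply branched and $j\ge1$, the point $x$ is a ramification point of $f_0$, the curve $C$ is a smooth double cover of $Y_1$ ramified at $x$, and the other components over $Y_1$ have degree 1. As $y$ is a branch point of $f_0$, Lemma \ref{relevant} shows that none of the $m$ marked points of $Y$ lies on $Y_1$.

Such a point of the fiber product is therefore the same thing as a smooth cover in $\barH_{g_0/1,d,m}$, one of its $2g_0-2$ ramification points, and a smooth curve in $W$. All such triples occur. By (A2), the smoothing parameter of $x$ is a local coordinate, so $\mu_D=1$. Together, these components contribute
\begin{equation*}
(2g_0-2)\,([W]\cdot[B])\,Z_{g_0/1,d,m}
\end{equation*}
to $Z_\alpha$, and \eqref{goal} follows from Lemma \ref{chain}.
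\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Put $m_0=\min\{m,10\}$ and $g_0=12-m_0$. The inequalities $r\ge1$ and $r+m\ge11$ give $2\le g_0\le r+1$. If $m_0=0$, then $g_0=12>h$ by hypothesis.

Suppose that the class in the theorem is tautological. By Lemma \ref{forget}, so is $Z_{g/h,d,m_0}$. By Proposition \ref{tail}, $Z_{g_0/1,d_0,m_0}$ is then the sum of a tautological class and a boundary cycle. Proposition \ref{elliptic} with $F=\Delta$ gives $a_{d_0}=0$. But $a_{d_0}=a_d\neq0$ if $h=1$, and $a_{d_0}=a_2=1$ if $h>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj_thm}]
Take $m=0$ and $g_0=12\nu$, so that $h<g_0\le r+1$. By Propositions \ref{elliptic} and \ref{tail}, it suffices to find an eigenform $F$ of weight $12\nu$ for which $F^2$ has non-zero coefficient of $q^{d_0}$. If $h>1$, then $d_0=2$ and any eigenform will do.

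If $h=1$, the coefficient in question is the eigenvalue on $F$ of $S=\sum_{d_1+d_2=d}T_{d_1}T_{d_2}$. We must show that $S$ is non-zero on cusp forms of weight $12\nu$. Write $\Delta^\nu=\sum_\ell b_\ell q^\ell$, so that $b_\nu=1$ and $b_\ell=0$ for $\ell<\nu$. By the formula for Hecke operators on $q$-expansions \cite[Chapter VII, \S5.3]{serre}, the coefficient of $q$ in $T_{d_1}T_{d_2}\Delta^\nu$ is
\begin{equation*}
\sum_{u\mid\gcd(d_1,d_2)}u^{12\nu-1}\,b_{d_1d_2/u^2}.
\end{equation*}
We have $d_1d_2\le\lfloor d^2/4\rfloor=\nu$, so this coefficient is 1 if $d_1d_2=\nu$ and 0 otherwise. The first case occurs for $d_1=\lfloor d/2\rfloor$, and hence $S\Delta^\nu\neq0$.
\end{proof}

\end{document}
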